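# Weak Strategyproofness and Proportionality in Randomized Committee Voting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two basic goals in approval-based committee voting are that large cohesive groups are represented and that voters gain nothing by lying. Peters (2018) showed that deterministic rules cannot achieve both. We ask whether randomization helps when a lie only counts as profitable if its outcome stochastically dominates the truthful one. The answer depends on whether proportionality must hold with certainty. For every $\varepsilon>0$, we construct an anonymous, neutral, and weakly strategyproof rule whose committee satisfies PJR+ and FPJR with probability at least $1-\varepsilon$. The rule requires that each ballot omits at least as many candidates as there are seats, or else that seats may stay vacant with probability at most $\varepsilon$. By contrast, no weakly strategyproof rule always satisfies justified representation. In large elections, this remains true when the quota is raised by any factor below $13/12$.

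## 1 Introduction

In approval-based committee voting, each of $n$ voters approves some of $m$ candidates, and $k$ candidates are elected. A central demand is *proportionality*: a group with a common interest and an $\ell/k$ share of the votes should obtain $\ell$ representatives. However, proportional rules invite free riding. A voter who conceals her approval of a safe candidate looks underrepresented and may be compensated with a further seat. Peters (2018) proved that this is unavoidable for deterministic rules that never elect unapproved candidates.

It is natural to ask whether ties or lotteries offer a way out. For this setting, Lackner and Skowron (2018) proposed SD-strategyproofness, which forbids lies that lead to a stochastically dominating outcome. In randomized social choice, this notion is called *weak strategyproofness*. Kluiving et al. (2020) extended Peters's theorem to rules with ties, but only under Pareto efficiency. To our knowledge, it has remained open whether proportionality and weak strategyproofness alone are compatible (see Lackner and Skowron, 2023, for a survey).

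We approach this question with an idea that Brandt and Lederer (2025) developed for single-winner elections. They select alternatives with probability proportional to a score and examine how a lie changes the total score. If the total rises, the liar's best alternative becomes less likely. If it falls, her worst alternative becomes more likely. We carry this argument over to committees. The main task is then to find a score that suits the argument and whose maximizers are proportional.

**Our contribution.** We first identify a class of *anchored* scores and show that each yields a weakly strategyproof rule (Theorem 1). We then design an anchored variant of Monroe's score. It gives a weakly strategyproof rule that satisfies PJR+, FPJR, and Peters's efficiency axiom with probability arbitrarily close to one (Theorem 2). Other anchored scores give Pareto optimal committees with weaker proportionality guarantees (Theorem 3).

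We also show that the failure probability cannot be zero: no weakly strategyproof rule always satisfies justified representation (Theorem 4). This answers the above question negatively, for randomized rules and for rules with ties, without any efficiency, anonymity, or neutrality assumption. Table 1 summarizes the results.

**Related work.** Delemazure et al. (2023) prove an impossibility for party-approval elections. They also show that the Chamberlin–Courant rule cannot be manipulated by unrepresented voters, which is close in spirit to our second anchoring condition. Sinay and Gonen (2026) trade proportionality for a different kind of strategic robustness. Aziz et al. (2023) and Jin, Liu, and Tao (2026) study lotteries over committees that combine ex ante and ex post fairness.

Several of our tools are borrowed. Our main score builds on the rule of Monroe (1995) and on the payment systems of Peters and Skowron (2020). Mixing in a strictly truthful mechanism is familiar from Nissim, Smorodinsky, and Tennenholtz (2012), and ours is modeled on the spherical scoring rule. The profiles in Theorem 4 develop those in the base case of Peters (2018).

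## 2 Preliminaries

Let $N$ be a set of $n$ voters and $C$ a set of $m$ candidates, and let $1\le k<m$. A *committee* is a $k$-element subset of $C$. A *profile* $R=(A_1,\dots,A_n)$ specifies a nonempty ballot $A_i\subseteq C$ for each voter. We write $N_c$ for the set of voters who approve $c$, and $A(S)=\bigcup_{i\in S}A_i$ for $S\subseteq N$.

A *rule* $f$ maps each profile $R$ to a lottery $f(R)$ over committees. A rule with ties is identified with the uniform lottery over its winning committees.

A ballot $A$ is *selective* if $|A|\le m-k$, so that some committee contains none of its candidates. We state our possibility theorems for selective ballots and treat arbitrary ballots in Remark 1.

### 2.1 Strategyproofness

Voter $i$ evaluates a committee $W$ by $|A_i\cap W|$. The largest possible value is $t_i=\min(|A_i|,k)$, and we call $i$ *content* with $W$ if $|A_i\cap W|=t_i$. Thus a content voter has $A_i\subseteq W$ or $W\subseteq A_i$. For a lottery $p$, let
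$$F_\ell(p,A_i)=\Pr_{W\sim p}\big[\,|A_i\cap W|\ge \ell\,\big],\qquad \ell=1,\dots,t_i .$$

A profile $R'$ is an *$i$-deviation* from $R$ if the two differ exactly in the ballot of $i$. A rule $f$ is *weakly strategyproof* if there is no $i$-deviation $R'$ from any profile $R$ such that
$$F_\ell(f(R'),A_i)\ge F_\ell(f(R),A_i)\quad\text{for all }\ell,$$
with at least one strict inequality. Here and below, $A_i$ is the ballot of $i$ in $R$.

### 2.2 Further Axioms

A rule is *anonymous* if it is invariant under renaming voters, and *neutral* if it commutes with renaming candidates. The remaining axioms concern a committee $W$ in a given profile. Throughout, $\alpha\ge1$ is real and $\ell\geq 1$ is an integer.

**Justified representation** (Aziz et al., 2017). $W$ satisfies *$\alpha$-JR* if $W\cap A(S)\neq\emptyset$ for all $c\in C$ and $S\subseteq N_c$ with $|S|\ge\alpha n/k$. JR is the case $\alpha=1$.

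**PJR+ and EJR+** (Brill and Peters, 2023). $W$ satisfies *PJR+* if $|W\cap A(S)|\ge\ell$ for all $c\notin W$ and $S\subseteq N_c$ with $|S|\ge \ell n/k$. It satisfies *$\alpha$-EJR+* if, for all $c\notin W$, every $S\subseteq N_c$ with $|S|\ge\alpha\ell n/k$ has a member $i$ with $|A_i\cap W|\ge \ell$.

**FPJR** (Kalayci, Liu, and Kempe, 2025). $W$ satisfies *FPJR* if $|W\cap A(S)|\ge \ell$ whenever there is a nonempty $T\subseteq C$ with $|S|\ge |T|n/k$ and $|A_i\cap T|\ge\ell$ for all $i\in S$. Both PJR+ and FPJR imply JR.

**Efficiency.** $W$ is *weakly efficient* if all its members are approved by someone, provided that at least $k$ candidates are approved. It is *Pareto optimal* if no committee is weakly better for all voters and strictly better for one.

## 3 Results

We first construct weakly strategyproof rules (Section 3.1) and then show their limits (Section 3.2). The proofs of Theorems 2 to 4 are given in full in the appendix.

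### 3.1 Possibility Theorems

In this section, all ballots are selective. A *score* assigns a real number $v(R,W)$ to each profile and committee. We call it *anchored* if, for every $i$-deviation $R'$ from $R$ and every committee $W$,

- $v(R',W)\le v(R,W)$ if $|A_i\cap W|=t_i$, and
- $v(R',W)\ge v(R,W)$ if $A_i\cap W=\emptyset$.

Hence no lie raises the score of a voter's best committees or lowers that of her worst ones. Nonnegative linear combinations of anchored scores are anchored. For $K>1$, let $f^{v,K}$ select $W$ with probability proportional to $K^{v(R,W)}$.

Brandt and Lederer use a balancedness condition to handle lies that leave the total score unchanged. We instead mix in the following rule $g$.

1. Draw a voter $j$, an ordered pair $(c,d)$ of distinct candidates, and a set $X\subseteq C\setminus\{c,d\}$ of size $k-1$, all uniformly at random.
2. If $c\in A_j$, return $X\cup\{c\}$ with probability $1/\sqrt{|A_j|}$. In all other cases, return $X\cup\{d\}$.

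**Theorem 1.** *If $v$ is anchored, then $(1-\delta)f^{v,K}+\delta g$ is weakly strategyproof for all $K>1$ and $\delta\in(0,1]$.*

*Proof.* Let $R'$ be an $i$-deviation from $R$ in which $i$ reports $B$ instead of $A=A_i$.

We first show that, under $f^{v,K}$, the deviation fails to increase at least one $F_\ell$. Let $Z=\sum_W K^{v(R,W)}$ and $Z'=\sum_W K^{v(R',W)}$. If $Z'\ge Z$, the first anchoring condition shows that no committee with $|A\cap W|=t_i$ gains probability, so $F_{t_i}$ does not increase. If $Z'<Z$, the second condition shows that no committee disjoint from $A$ loses probability, so $F_1$ does not increase.

Next, we show that, under $g$, the deviation strictly decreases every $F_\ell$. Fix $\ell\in\{1,\dots,t_i\}$. The report of $i$ only matters if $j=i$. Replacing $X\cup\{d\}$ by $X\cup\{c\}$ affects the event $|A\cap W|\ge\ell$ only if exactly one of $c,d$ lies in $A$ and $|X\cap A|=\ell-1$.

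For every pair with exactly one member in $A$, the probability that $|X\cap A|=\ell-1$ is the same number $\pi$. We have $\pi>0$ because $\ell-1\le|A|-1$ and $k-\ell\le m-|A|-1$. Up to a term that does not depend on $B$, the value $F_\ell(g(R'),A)$ therefore equals
$$\frac{\pi}{nm(m-1)}\cdot\frac{(m-|A|)\,|A\cap B|-|A|\,|B\setminus A|}{\sqrt{|B|}} .$$
For $B=A$, the second factor is $(m-|A|)\sqrt{|A|}$. For $B\ne A$ it is strictly smaller, since then $|A\cap B|^2<|A|\,|B|$.

Under the mixture, some $F_\ell$ thus strictly decreases. ∎

There are finitely many profiles. So for large $K$ and small $\delta$, the rule in Theorem 1 returns a maximizer of $v(R,\cdot)$ with probability at least $1-\varepsilon$ on every profile. It remains to find an anchored score with proportional maximizers.

The obvious candidates are not anchored. Under Proportional Approval Voting, a voter can raise the score of her best committees by padding her ballot. Under Monroe's score, she can do so by transferring her support to members who have spare capacity. We repair the second defect by giving content voters full credit without using any capacity.

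Let $q=n/(k+1)$. A *payment system* for $W$ specifies amounts $p_i(c)\ge0$ for $c\in A_i\cap W$ such that every voter pays at most $1$ and every member of $W$ receives at most $q$. Write $p_i(W)$ for the total payment of $i$. The *credit* of $i$ is $1$ if she is content with $W$, and $p_i(W)$ otherwise. Let $v_M(R,W)$ be the maximum total credit over all payment systems for $W$.

**Theorem 2.** *For every $\varepsilon>0$, there is an anonymous, neutral, and weakly strategyproof rule that, on every profile, returns with probability at least $1-\varepsilon$ a weakly efficient committee satisfying PJR+ and FPJR.*

*Proof sketch.* The score $v_M$ is anchored. For each of its maximizers, we find a payment system in which the non-content supporters of any unelected candidate have at most $q$ left over. Otherwise, exchanging that candidate for an underpaid member would raise the score. Both proportionality axioms follow from this bound, and a small additional score ensures weak efficiency. ∎

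Simpler scores give Pareto optimality, at the price of weaker proportionality. Let $H_r=1+\frac12+\dots+\frac1r$ and $H_0=0$.

**Theorem 3.** *For every $\varepsilon>0$ and each of the axioms JR and $H_k$-EJR+, there is an anonymous, neutral, and weakly strategyproof rule that, on every profile, returns with probability at least $1-\varepsilon$ a Pareto optimal committee satisfying this axiom.*

*Proof sketch.* We use the Chamberlin–Courant score with suitable tie-breaking, and the score of Proportional Approval Voting with each voter's contribution rescaled to $[0,1]$. ∎

**Remark 1.** Theorems 2 and 3 hold for arbitrary ballots if seats may stay vacant with probability at most $\varepsilon$. Add $k$ dummy candidates that nobody may approve, so that every ballot becomes selective. Also add the number of real members of $W$ to the score, which keeps it anchored. Replacing a dummy by a real candidate never lowers any score used in these theorems. Hence the maximizers of the new score contain no dummies and also maximize the old score.

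**Remark 2.** The proof of Theorem 2 establishes PJR+ and FPJR even for the Droop quota, that is, for groups larger than $\ell n/(k+1)$ and $|T|n/(k+1)$, respectively.

### 3.2 Impossibility Theorems

The rules above keep a small chance of leaving a voter unrepresented, and this chance deters free riding. If JR must always hold, the threat disappears for voters in large groups. We now show that nothing can replace it.

The next theorem applies to every domain that contains all ballots of size one and two. It also applies to rules that may elect fewer than $k$ candidates.

**Theorem 4.** *Let $G$ and $t$ be positive integers with*
$$G\lceil\alpha n/k\rceil\le n,\qquad 3t\le G,\qquad G+t\le m,\qquad G+t/4>k .$$
*Then no weakly strategyproof rule always returns committees satisfying $\alpha$-JR.*

*Proof sketch.* A sufficiently large group with ballot $\{a,b\}$ always obtains $a$ or $b$. Weak strategyproofness then implies that its members cannot raise the probability of obtaining both. We consider blocks of three groups, some of which share a candidate, and show that a random block needs at least $13/4$ seats in expectation. With $t$ blocks and $G-3t$ further groups, the committee is too small. ∎

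**Corollary 1.** *No weakly strategyproof rule always satisfies*

1. *JR, if $k\ge3$, $m\ge k+1$, and $k$ divides $n$;*
2. *JR, if $k\ge16$, $m\ge k+4$, and $n\ge(k-1)^2$;*
3. *$\alpha$-JR for a fixed $\alpha<13/12$, if $m\ge 2k$ and both $k$ and $n/k$ are sufficiently large.*

*Proof.* For (1), take $G=k$ and $t=1$. For (2), take $G=k-1$ and $t=5$, and note that $(k-1)\lceil n/k\rceil\le (k-1)(n+k-1)/k\le n$. For (3), take $t=\lfloor 4k/13\rfloor+1$ and $G=3t$. Then $G+t/4>k$, and $G+t\le 2k$ for $k\ge 6$. Moreover,
$$G\lceil\alpha n/k\rceil\le n\left(\tfrac{12}{13}+\tfrac3k\right)\left(\alpha+\tfrac kn\right),$$
which is at most $n$ when $k$ and $n/k$ are large. ∎

**Remark 3.** Theorem 2 fails if voters must be unable to increase their *expected* number of approved members. This stronger property implies weak strategyproofness and is preserved under limits of rules. If Theorem 2 held for it, letting $\varepsilon\to0$ along a convergent subsequence would give a rule that contradicts Corollary 1.

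**Remark 4.** In general, Theorem 2 needs either selective ballots or vacant seats. If $m=k+1$, ballots are arbitrary, and all seats are filled, then $|A_i\cap W|$ takes at most two values. Weak strategyproofness is then preserved under limits, and the argument of Remark 3 applies whenever $k\ge3$ divides $n$.

| Guarantee | With probability $1-\varepsilon$ | With probability $1$ |
|---|---|---|
| PJR+, FPJR, and weak efficiency | ⊕ Theorem 2 | ⊖ Theorem 4 |
| JR and Pareto optimality | ⊕ Theorem 3 | ⊖ Theorem 4 |
| $\alpha$-JR for $\alpha<13/12$ | ⊕ Theorem 2 | ⊖ Theorem 4 |
| $H_k$-EJR+ and Pareto optimality | ⊕ Theorem 3 | open |

*Table 1: Guarantees that weakly strategyproof rules can (⊕) and cannot (⊖) give. Positive entries assume selective ballots or allow vacant seats with probability at most $\varepsilon$. Negative entries refer to the parameters in Corollary 1.*

## 4 Conclusion

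Weak strategyproofness is incompatible with guaranteed justified representation. Yet it is compatible with PJR+ and FPJR as soon as any positive failure probability is tolerated.

The positive results have two limitations. Weak strategyproofness only ensures that each lie is rejected by some increasing utility function, and in our rules this may rest on very unlikely events. Moreover, we make no claim that the rules can be computed efficiently.

We leave two questions open. Can EJR+ be achieved with probability $1-\varepsilon$ without the factor $H_k$? And is there a constant $\alpha$ for which weakly strategyproof rules can always satisfy $\alpha$-JR?

## A Omitted Proofs

### A.1 Proof of Theorem 2

We begin with two lemmas on $v_M$.

**Lemma 1.** *The score $v_M$ is anchored.*

*Proof.* Let $R'$ be an $i$-deviation from $R$. Suppose first that $i$ is content with $W$ in $R$. Take an optimal payment system for $W$ in $R'$ and delete the payments of $i$. The result is a payment system in $R$ in which $i$ has credit $1$ and all other credits are unchanged. Hence $v_M(R,W)\ge v_M(R',W)$.

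Now suppose that $A_i\cap W=\emptyset$. In every payment system for $W$ in $R$, voter $i$ pays nothing and has credit $0$. The same system is feasible in $R'$, so $v_M(R',W)\ge v_M(R,W)$. ∎

**Lemma 2.** *If $W$ maximizes $v_M(R,\cdot)$, there is a payment system $p$ for $W$ such that, for every $c\notin W$,*
$$\sum_{i\in N_c\text{ not content with }W}\big(1-p_i(W)\big)\le q. \tag{1}$$

*Proof.* Among the payment systems for $W$ with maximum total credit, let $p$ maximize the total payment. Suppose that (1) fails for some $c\notin W$.

The total payment is then less than $n-q=kq$, so some $d\in W$ receives an amount $y<q$. Every voter who approves $d$ pays $1$ in total. Otherwise she could pay slightly more to $d$, which would raise the total payment without lowering the total credit.

Let $W'=(W\setminus\{d\})\cup\{c\}$. Delete all payments to $d$, and let the voters appearing in (1) pay a total of exactly $q$ to $c$ from their unspent money. This gives a payment system $p'$ for $W'$. We compare the credits of two classes of voters.

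- Suppose $i$ is content with $W$ and does not approve $d$. Then $W\not\subseteq A_i$, so $A_i\subseteq W\setminus\{d\}$. Her credit remains $1$.
- Every other voter $i$ had credit exactly $p_i(W)$, because content voters who approve $d$ pay $1$. Her new credit is at least $p'_i(W')$.

All payments to $c$ and $d$ come from the second class. The total credit therefore grows by at least $q-y>0$, which contradicts the maximality of $W$. ∎

*Proof of Theorem 2.* Define
$$w(R,W)=\sum_{i\in N}\frac{|A_i\cap W|}{t_i}.$$
This score is anchored. Indeed, each ballot contributes a number in $[0,1]$, and it contributes $1$ to its best committees and $0$ to those it does not meet.

Choose $\eta>0$ so small that, on every profile, each maximizer of $v=v_M+\eta w$ also maximizes $v_M$. By Lemma 1, $v$ is anchored. The rule in Theorem 1 is anonymous and neutral for this score. It thus suffices to verify the three axioms for each maximizer $W$ of $v(R,\cdot)$. Let $p$ be as in Lemma 2.

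**Step 1: PJR+.** Let $c\notin W$ and $S\subseteq N_c$ with $|S|>\ell q$, and suppose that $|W\cap A(S)|\le\ell-1$. Since $|S|\le(k+1)q$, we have $\ell\le k$. Each member of $S$ approves an unelected candidate and fewer than $k$ elected ones, so none is content. Together they pay at most $(\ell-1)q$ and hence keep more than $q$. This contradicts (1). As $n/k>q$, PJR+ follows.

**Step 2: FPJR.** We use a counting argument of the kind given by Kalayci, Liu, and Kempe (2025) for priceable committees. Let $|S|>q|T|$ and $|A_i\cap T|\ge\ell$ for all $i\in S$. Then $\ell\le|T|\le k$.

Suppose that $O=W\cap A(S)$ has at most $\ell-1$ elements. No member of $S$ is content, since each has $t_i\ge\ell$. Their total unspent money $L$ satisfies
$$L\ge|S|-(\ell-1)q>q(|T|-\ell+1).$$
Let $j=|T\cap O|\le\ell-1$. Each member of $S$ approves at least $\ell-j$ candidates in $T\setminus W$, and $|T\setminus W|\le|T|-j$. Summing (1) over $T\setminus W$ gives
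$$q(|T|-j)\ \ge\ L(\ell-j)\ >\ q(|T|-\ell+1)(\ell-j)\ \ge\ q(|T|-j).$$
The last step uses $(x+1)y\ge x+y$ for $x=|T|-\ell\ge0$ and $y=\ell-j\ge1$. This is a contradiction.

**Step 3: Weak efficiency.** Suppose that at least $k$ candidates are approved, but some $e\in W$ is not. Then some approved candidate $c$ is unelected. Replacing $e$ by $c$ keeps all content voters content and all payment systems feasible, so $v_M$ does not decrease. Since $w$ strictly increases, $W$ does not maximize $v$. ∎

### A.2 Proof of Theorem 3

Let $w$ be as above, and define
$$v_1(R,W)=|\{i: A_i\cap W\ne\emptyset\}|,\qquad v_2(R,W)=\sum_{i\in N}\frac{H_{|A_i\cap W|}}{H_{t_i}} .$$
Both scores are anchored for the same reason as $w$. Choose $\eta>0$ so small that the maximizers of $v_1+\eta w$ always maximize $v_1$.

We apply Theorem 1 to $v_1+\eta w$ and to $v_2$. Both are strictly increasing in each $|A_i\cap W|$, so their maximizers are Pareto optimal.

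For proportionality, we use the exchange argument of Aziz et al. (2017). Extend $v_1$ and $v_2$ to sets of size $k+1$ by the same formulas. In such a set, a voter with $u\ge1$ approved members loses at most $1/u$ when one of them is removed, under either score. The losses caused by the $k+1$ possible removals thus sum to at most $n$, and some removal costs at most $n/(k+1)$.

If $W$ violates JR through a candidate $c$, then adding $c$ raises $v_1$ by at least $n/k$. If $W$ violates $H_k$-EJR+ through $c$, $S$, and $\ell$, then adding $c$ raises $v_2$ by at least $|S|/(\ell H_k)\ge n/k$. In either case, adding $c$ and then making the cheapest removal strictly increases the respective score. Hence maximizers of $v_1$ satisfy JR, and maximizers of $v_2$ satisfy $H_k$-EJR+. ∎

### A.3 Proof of Theorem 4

Suppose that $f$ is weakly strategyproof and always satisfies $\alpha$-JR. Form $G$ disjoint groups of $\lceil\alpha n/k\rceil$ voters each. All remaining voters submit fixed ballots.

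Arrange $3t$ of the groups into $t$ *blocks* of three groups, and give each block four candidates of its own. Each of the other $G-3t$ groups approves only one candidate of its own, which $\alpha$-JR forces into the committee. In total, this uses $G+t\le m$ candidates.

For $j\in\{1,2,3\}$, a block of *type $j$* votes as follows. Its four candidates are labeled $a,b_1,b_2,b_3$ by a uniformly random bijection. Independently, a uniformly random $j$-element set $J\subseteq\{1,2,3\}$ is drawn. The block's group $h$ reports $\{a,b_h\}$ if $h\in J$, and $\{b_h\}$ otherwise.

Fix one block and all ballots outside it. Let $x_j$ be the probability that $a$ is elected when the block has type $j$. This probability is taken over the labels, the set $J$, and the lottery chosen by $f$.

**Step 1: $x_1\ge1/2$.** Let $J=\{h\}$. By $\alpha$-JR, $a$ or $b_h$ is elected. Exchanging the labels $a$ and $b_h$ leaves the profile unchanged, and the labeling is uniform. So $a$ is elected with probability at least $1/2$.

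**Step 2: In type $j\in\{2,3\}$, for a uniformly random $h\in J$, both $a$ and $b_h$ are elected with probability at least $x_{j-1}$.** Fix the labels, $J$, and $h$. Let the members of group $h$ switch from $\{a,b_h\}$ to $\{b_h\}$ one after another.

In every profile of this sequence, all members of the group approve $b_h$ and none approves anything outside $\{a,b_h\}$. By $\alpha$-JR, we thus have $F_1(\cdot,\{a,b_h\})=1$ throughout. Weak strategyproofness then implies that no switch increases the probability of electing both $a$ and $b_h$.

In the last profile, $b_h$ is elected with certainty, so this probability equals that of electing $a$. That profile corresponds to the set $J\setminus\{h\}$, which is a uniformly random set of size $j-1$. Averaging proves the claim.

**Step 3: Counting seats.** Let the block have type $j\in\{2,3\}$. For $h\notin J$, candidate $b_h$ is always elected. For $h\in J$, it is elected whenever $a$ is not. By Step 2, the expected number of elected candidates from the block is therefore at least
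$$x_j+(3-j)+j\big(x_{j-1}+1-x_j\big)=3+jx_{j-1}-(j-1)x_j .$$
For $j=2$, this is at least $4-x_2$ by Step 1. For $j=3$, it is at least $1+3x_2$ because $x_3\le1$.

If the block has type $2$ with probability $3/4$ and type $3$ with probability $1/4$, its expected number of seats is thus at least
$$\tfrac34(4-x_2)+\tfrac14(1+3x_2)=\tfrac{13}{4}.$$
This bound holds whatever the ballots outside the block are.

Finally, let all $t$ blocks vote independently in this way. The expected committee size is at least
$$\tfrac{13}{4}t+(G-3t)=G+\tfrac t4>k,$$
a contradiction. ∎
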